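\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\textup{Sym}}

\title[MIF growth]{A short proof that MIF growth can be arbitrarily fast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The MIF growth of a finitely generated mixed identity free group records how long an element must be in order to violate a given equation with constants. Lodha recently proved that this growth can exceed any prescribed function, even for a $2$-generated highly transitive group. We give a short proof from first principles. The group is generated by the unit translation of $\Z$ and an involution that changes the last decimal digit of the integers in a sparse set. Its properties are read off from this action, with no approximating groups and no limit in the space of marked groups.
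\end{abstract}

\maketitle

\section{Introduction.}

A \emph{mixed identity} of a group $G$ is a nontrivial element $w(x)\in G\star\langle x\rangle$, where $\langle x\rangle$ is infinite cyclic, such that $w(g)=1$ for all $g\in G$. The notion goes back to Anashin \cite{Anashin}. A group that has none is called \emph{mixed identity free}, or MIF.

Call a group \emph{highly transitive} if it acts faithfully on a countably infinite set, and transitively on the $m$-tuples of distinct points for every $m\geq 1$. Hull and Osin \cite[Theorem 5.9]{HO} showed that a countable group with such an action is MIF unless it contains all finitely supported even permutations. Hyde and Lodha \cite{HL} used this to embed every countable amenable group in a finitely generated amenable group that is highly transitive and MIF.

Bradford \cite{Bradford} introduced a quantitative version of the MIF property. Let $S$ be a finite generating set of $G$, with word length $|\cdot|_S$. For $1\neq w\in G\star\langle x\rangle$ and $n\geq 1$, put
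\[
C_G(w)=\min\{|g|_S : w(g)\neq 1\},\qquad
\mathcal{M}_G^S(n)=\max\{C_G(w) : w\neq 1,\ |w|_{S\cup\{x\}}\leq n\},
\]
where $\min\emptyset=\infty$. The function $\mathcal{M}_G^S$ is the \emph{MIF growth} of $G$, and its values are all finite exactly when $G$ is MIF. The purpose of this note is to give a simpler proof of the following theorem of Lodha \cite[Theorem 1.1]{Lodha}.

\begin{thm}\label{thm:main}
For every $f:\N\to\N$ there is a highly transitive MIF group $G$, generated by a set $S$ of two elements, such that $\mathcal{M}_G^S(n)>f(n)$ for all $n\geq 96$.
\end{thm}

The proof in \cite{Lodha} goes through a sequence of auxiliary groups, each of which has a mixed identity. These are chosen inductively so that larger and larger balls in their Cayley graphs agree, and the identities are then transferred to a ball in the limit group. We define a group of the same form by a closed formula and work only in that group. The comparison of Cayley graphs is replaced by the observation that an element of length $r$ moves each integer by at most $r$. The proof uses no outside results.

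As in \cite{Lodha}, the theorem has a consequence for selflessness, a notion from \cite{AGKP}. The group $G$ is \emph{selfless} if there are a function $h:\N\to\R$ with $\liminf h(n)^{1/n}=1$ and retractions $\phi_n:G\star\langle x\rangle\to G$, such that $\phi_n$ maps the ball of radius $n$ injectively into the ball of radius $h(n)$. The choice of $S$ is immaterial. For $w\neq 1$ of length at most $n$ we then have $w(\phi_n(x))=\phi_n(w)\neq 1$, so $\mathcal{M}_G^S(n)\leq h(n)$; see \cite[Remark 3.2(i)]{BS}. Taking $f(n)=2^n$ therefore recovers Lodha's answer to \cite[Question 3.3]{BS}.

\begin{cor}
A finitely generated MIF group need not be selfless.
\end{cor}

\section*{Acknowledgement}
The form of the group, the use of powers of a commutator as test words, and the step-by-step argument for high transitivity come from \cite{Lodha}, which builds on \cite{HL}. The idea behind Lemma~\ref{lem:support} appears in \cite[Proposition 2.8]{HL}. The proof of Proposition~\ref{prop:MIF} is the argument of Hull and Osin \cite[Section 5.2]{HO}, included for completeness. The contribution here is the explicit choice of the group and the direct proofs of Lemmas~\ref{lem:identity} and~\ref{lem:support}, which make the approximation scheme unnecessary.

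\section{The construction}

Permutations act on the right, and $\sigma^g=g^{-1}\sigma g$. Given $f$, put $e_k=(2^{k+1})!$ and choose powers of ten $1=l_0<l_1<l_2<\cdots$ such that
\begin{equation}\label{eq:choice}
l_k\geq 4f(n)\qquad\text{whenever } k\geq 1 \text{ and } n\leq 4e_{k+1}.
\end{equation}
Let $X$ be the set of finite sums of distinct terms $l_i$, including the empty sum $0$. Let $\sigma\in\Sym(\Z)$ be the involution that switches the last decimal digit of each element of $X$ between $0$ and $1$, and fixes all other integers. Thus
\[
\sigma=(0,1)\,(l_1,\,l_1+1)\,(l_2,\,l_2+1)\,(l_2+l_1,\,l_2+l_1+1)\,(l_3,\,l_3+1)\cdots.
\]
Let $z$ be the translation $p\mapsto p+1$. Our group is
\[
G=\langle S\rangle\leq\Sym(\Z),\qquad S=\{z,\sigma\}.
\]
Each generator moves each integer by at most $1$, so
\begin{equation}\label{eq:move}
|p\cdot g-p|\leq |g|_S\qquad (p\in\Z,\ g\in G).
\end{equation}
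For $k\geq 1$, let $X_k$ be the set of the $2^k$ sums of distinct terms among $l_0,\ldots,l_{k-1}$, and let $B_k$ be the set of finite sums of distinct terms among $l_k,l_{k+1},\ldots$. Since the $l_i$ are distinct powers of ten,
\begin{equation}\label{eq:clusters}
X=\bigsqcup_{b\in B_k}(b+X_k),\qquad X_k\subseteq[0,l_k/9],\qquad \{0,l_k\}\subseteq B_k\subseteq l_k\Z.
\end{equation}
We call the sets $b+X_k$ \emph{clusters}. Each of them is $\sigma$-invariant.

The growth estimate holds because a short element cannot carry one cluster to another.

\begin{lemma}\label{lem:identity}
If $k\geq 1$ and $|g|_S\leq l_k/4$, then $(\sigma\sigma^g)^{e_k}=1$.
\end{lemma}

\begin{proof}
For $b\in B_k$, let $Y_b$ be the union of $b+X_k$ and $(b+X_k)\cdot g$. By \eqref{eq:move} and \eqref{eq:clusters}, every point of $Y_b$ is within $l_k/9+l_k/4<l_k/2$ of $b$, so the sets $Y_b$ are pairwise disjoint. Now $\sigma$ preserves each set $b+X_k$ and fixes all other integers, and $\sigma^g$ does the same for the sets $(b+X_k)\cdot g$. Hence $\sigma\sigma^g$ preserves each $Y_b$ and fixes all other integers. As $|Y_b|\leq 2^{k+1}$, its order divides $(2^{k+1})!=e_k$.
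\end{proof}

\begin{prop}\label{prop:growth}
We have $\mathcal{M}_G^S(n)>f(n)$ for all $n\geq 4e_1=96$.
\end{prop}

\begin{proof}
Take $k\geq 1$ with $4e_k\leq n<4e_{k+1}$. The word $w=(\sigma x^{-1}\sigma x)^{e_k}$ is reduced in $G\star\langle x\rangle$, hence nontrivial, and has length at most $4e_k\leq n$. Lemma~\ref{lem:identity} and \eqref{eq:choice} give $C_G(w)>l_k/4\geq f(n)$.
\end{proof}

It remains to check that $G$ is highly transitive and MIF.

\begin{lemma}\label{lem:HT}
The action of $G$ on $\Z$ is highly transitive.
\end{lemma}

\begin{proof}
Let $H_i\leq G$ be the subgroup fixing every integer less than $i$. For each $j\geq i$, the element $z^{-j}\sigma z^j$ lies in $H_i$ and swaps $j$ with $j+1$. So $H_i$ is transitive on $\{i,i+1,\ldots\}$. Given an $m$-tuple of distinct integers, make its entries positive with a power of $z$. Then use $H_1$ to move the first entry to $1$, use $H_2$ to move the second to $2$, and so on, until the tuple is $(1,\ldots,m)$.
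\end{proof}

\begin{lemma}\label{lem:support}
Every nontrivial $g\in G$ moves infinitely many integers.
\end{lemma}

\begin{proof}
Let $k\geq 1$ and $|q|<l_k/2$. By \eqref{eq:clusters}, the only cluster that can contain $q$ is $X_k$, and the only one that can contain $q+l_k$ is $l_k+X_k$. So either both points lie outside $X$, or both lie in $X$ and have the same last digit. In either case $(q+l_k)\cdot\sigma=q\cdot\sigma+l_k$, and the same equation holds with $z^{\pm1}$ in place of $\sigma$. Applying this to one letter of $g$ at a time, and using \eqref{eq:move}, we get
\[
(p+l_k)\cdot g=p\cdot g+l_k\qquad\text{whenever } |p|+|g|_S<l_k/2.
\]
So if $g$ moves $p$, then it moves $p+l_k$ for all large $k$.
\end{proof}

\begin{prop}\label{prop:MIF}
The group $G$ is MIF.
\end{prop}

\begin{proof}
A nontrivial element of $G$ is not a mixed identity, so consider a reduced word
\[
w=c_0x^{\epsilon_1}c_1\cdots x^{\epsilon_m}c_m\qquad (m\geq 1,\ c_i\in G,\ \epsilon_i=\pm1).
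\]
Here reduced means that $\epsilon_i=\epsilon_{i+1}$ whenever $0<i<m$ and $c_i=1$. By Lemma~\ref{lem:support}, we can choose integers $p_0,\ldots,p_m$ one after another so that, with $q_i=p_i\cdot c_i$, the sets $\{p_i,q_i\}$ are pairwise disjoint and $p_i\neq q_i$ unless $c_i=1$. We look for $g\in G$ with
\[
q_{i-1}\cdot g^{\epsilon_i}=p_i\qquad (1\leq i\leq m).
\]
Each condition prescribes the image under $g$ of one point. Two conditions share a point only if they are the $i$th and the $(i+1)$st and $c_i=1$. Then $\epsilon_i=\epsilon_{i+1}$, so the shared point is an input of $g$ in one condition and an output in the other. Thus the $m$ inputs are distinct, as are the $m$ outputs, and Lemma~\ref{lem:HT} provides $g$. Following $p_0$ through the word gives $p_0\cdot w(g)=q_m\neq p_0$, so $w(g)\neq 1$.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:growth}, Lemma~\ref{lem:HT} and Proposition~\ref{prop:MIF}.

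\end{document}
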